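\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Turaev--Viro invariants and the singular values of cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kumar and Melby that $(p,q)$-cabling changes the
Turaev--Viro invariant $TV_r$ of a $3$-manifold with toroidal boundary by at most a polynomial
factor, for odd $r$ coprime to $q$. Twisting the cable space makes $p$ divisible by $r$. Morton's
cabling formula then becomes a geometric series, whose sum displays the singular values of the
cabling operator. It follows that the factor always lies between $1/q^2$ and $r^2/4$.
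\end{abstract}

\section{Introduction}

The Turaev--Viro invariants \cite{TV} assign to a compact $3$-manifold $M$ a real number $TV_r(M)$
for each level $r\geq 3$ and a choice of root of unity. We take $r$ odd, use the root
$e^{2\pi\sqrt{-1}/r}$, and work in the $SO_3$ normalization. All manifolds are compact and
orientable. Our subject is the effect of the following operation on these invariants.

\begin{definition}
Let $p$ and $q>0$ be coprime integers, and let
$T_{p,q}=\{(z^p/2,\,z^q): |z|=1\}\subset D^2\times S^1$. Removing an open tubular neighborhood of
this knot from $D^2\times S^1$ leaves the \emph{cable space} $C_{p,q}$. If $M$ has toroidal
boundary, a \emph{$(p,q)$-cable} of $M$ is the result of identifying the outer torus
$\partial D^2\times S^1$ of $C_{p,q}$ with a component of $\partial M$ by any homeomorphism.
\end{definition}

We prove the main theorem of Kumar and Melby \cite[Theorem 1.2]{KM} with explicit constants.

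\begin{thm}\label{main}
Let $M'$ be a $(p,q)$-cable of a manifold $M$ with toroidal boundary. For every odd $r\geq 3$
coprime to $q$,
\[
\max\left\{\frac{1}{q^2},\frac{4}{r^2}\right\}TV_r(M)\;\leq\; TV_r(M')\;\leq\;\frac{r^2}{4}\,TV_r(M).
\]
\end{thm}

The statement in \cite{KM} is that $\frac{1}{Cr^N}TV_r(M)\leq TV_r(M')\leq Cr^NTV_r(M)$ for some
$C$ and $N$. By Theorem \ref{main}, one may take $C=1$ and $N=2$ for all $M$, $p$ and $q$.

Such bounds matter because of the volume conjecture of Chen and Yang \cite{CY}, which Detcherry and
Kalfagianni \cite{DK} extended to manifolds that need not be hyperbolic. Write $lTV(M)$ and $LTV(M)$
for the lower and upper limits of $\frac{2\pi}{r}\log|TV_r(M)|$ as $r\to\infty$ through odd integers.

\begin{conjecture}[\cite{CY,DK}]\label{conj}
We have $LTV(M)=v_3\|M\|$, where $\|M\|$ denotes simplicial volume and $v_3$ the volume of a regular
ideal tetrahedron.
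\end{conjecture}

Theorem \ref{main} recovers both applications to this conjecture made in \cite{KM}.

\begin{cor}[{\cite[Corollaries 1.5 and 1.6]{KM}}]\label{cor}
Let $M'$ be a $(p,q)$-cable of a manifold $M$ for which Conjecture \ref{conj} holds. If
$lTV(M)=LTV(M)$, or if $q$ is a power of $2$, then the conjecture holds for $M'$. In the second case
we also have $lTV(M')=lTV(M)$.
\end{cor}

Polynomial bounds were first obtained for $q=2$ by Detcherry \cite{Det}. He reduced the lower bound
to an estimate for the inverse of the Reshetikhin--Turaev operator $RT_r(C_{p,q})$, which he
computed from Morton's cabling formula \cite{Morton}. Kumar and Melby treated all $q$ by introducing
a new basis. They invert the change of basis by a recursion and a case analysis of the positions of
its nonzero entries \cite[Section 4]{KM}. Both papers take the upper bound from the estimates of
\cite{DK} for Seifert manifolds. Detcherry, Kalfagianni and Marasinghe \cite{DKM} later extended the
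bounds to Seifert cobordisms, quoting \cite{KM} for the exceptional fibers.

We keep Detcherry's passage to the operator, and we also start from Morton's formula. The new step
is to twist the cable space, by an amount depending on the level, until $r$ divides $p$. All
coefficients in Morton's sum are then equal, and the sum can be evaluated. No matrix has to be
inverted, the estimates of \cite{DK} are not needed, and both bounds come from one statement.

\begin{thm}\label{sing}
Let $p$ and $q>0$ be coprime, and let $r=2m+1\geq3$ be coprime to $q$. The singular values of
$RT_r(C_{p,q})$ are
\[
s_j=\left|\frac{\sin(2\pi j/r)}{\sin(2\pi qj/r)}\right|,\qquad j=1,\dots,m.
\]
\end{thm}

The tools in the proof are classical. The operator left after twisting is the Adams operation, whose
role in cabling goes back to Rosso and Jones \cite{RJ} and Morton \cite{Morton}. Angelinos \cite{Ang}
has recently described cabling operators in a general TQFT through modular data and Adams operators.
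We evaluate the operation using the Weyl character formula for $SU(2)$ and the discrete sine
transform, which diagonalizes the fusion rules \cite{Ver}. Related trigonometric expressions occur in
the invariants of lens spaces \cite{Jef} and Seifert manifolds \cite{Han}. We do not know of an
earlier statement of Theorem \ref{sing} or of the constants in Theorem \ref{main}.

Section \ref{prelim} states the standard results we use, all of which predate \cite{KM} and are also
assumed there. Section \ref{bounding} deduces Theorem \ref{main} from Theorem \ref{sing}, and Section
\ref{supporting} proves Theorem \ref{sing}. Section \ref{further} discusses sharpness and the
remaining levels.

\section{Preliminaries}\label{prelim}

Fix $r=2m+1\geq 3$ and put $A=e^{\pi\sqrt{-1}/r}$.

\subsection{Reshetikhin--Turaev TQFT}

Let $RT_r$ be the $SO_3$-TQFT \cite{RT} as constructed in \cite{BHMV} from the Kauffman bracket at
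$A$. It sends closed oriented surfaces to Hermitian vector spaces, disjoint unions to tensor
products, and reversal of orientation to duality. Orientation-preserving diffeomorphisms of surfaces
induce isometries. Cobordisms give linear maps, and gluing corresponds to composition. The maps are
defined up to scalars of modulus one, which affect neither norms nor singular values.

For $1\leq i\leq m$, let $e_i\in RT_r(T^2)$ be the vector of the solid torus whose core carries the
$(i-1)$-th Jones--Wenzl idempotent.

\begin{thm}[{\cite[Theorem 4.10]{BHMV}}]\label{basis}
The Hermitian form on $RT_r(T^2)$ is positive definite, with orthonormal basis $e_1,\dots,e_m$.
\end{thm}

\subsection{The Cabling Formula}

Define $e_j$ for every integer $j$ by the rules
\begin{equation}\label{sym}
e_{-j}=-e_j,\qquad e_{j+r}=-e_j.
\end{equation}
We view $C_{p,q}$ as a cobordism from its inner torus to its outer torus. Thus $RT_r(C_{p,q})(e_i)$
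is the vector of the solid torus containing the colored knot $T_{p,q}$.

\begin{thm}[{\cite[Section 3]{Morton}; see \cite{Liu} for a skein-theoretic proof}]\label{morton}
For $1\leq i\leq m$ there is a scalar $\theta_i$ of modulus one such that
\[
RT_r(C_{p,q})(e_i)=\theta_i\sum_{k\in S_i}A^{4pk(qk+1)}\,e_{2qk+1},
\qquad S_i=\left\{-\tfrac{i-1}{2},\,-\tfrac{i-1}{2}+1,\,\dots,\,\tfrac{i-1}{2}\right\}.
\]
\end{thm}

The scalar $\theta_i$ depends on the framing of the knot, and we will not need its value.

\begin{remark}
We have written the formula in the Kauffman bracket variable. In \cite{Det,KM} the exponent appears
as $-2pk(qk+1)$. Our proof applies to either form, since it uses only that consecutive exponents
differ by an integer multiple of $2p$.
\end{remark}

\subsection{The Turaev--Viro invariants as norms}

\begin{thm}[\cite{Rob,BP}]\label{norm}
If $M$ is oriented and has toroidal boundary, then $TV_r(M)$ is the squared norm of the vector
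$RT_r(M)\in RT_r(\partial M)$.
\end{thm}

Regard $M$ as a cobordism from one of its boundary tori $T$ to the union $\Sigma$ of the others,
which may be empty. Then $RT_r(\partial M)=RT_r(T)^*\otimes RT_r(\Sigma)$ is a space of linear maps
with the Hilbert--Schmidt norm. So for every orthonormal basis $w_1,\dots,w_m$ of $RT_r(T)$,
\begin{equation}\label{HS}
TV_r(M)=\sum_{j=1}^m\|RT_r(M)\,w_j\|^2 .
\end{equation}

\section{Bounding the Invariant of a Cable}\label{bounding}

Here we take Theorem \ref{sing} for granted and derive the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
By the singular value decomposition, $RT_r(T^2)$ has orthonormal bases $(v_j)$ and $(w_j)$ with
$RT_r(C_{p,q})\,v_j=s_jw_j$. Orient $M$ compatibly with $C_{p,q}$, and use the gluing map to regard
$M$ as a cobordism starting at the outer torus of $C_{p,q}$. Then
$RT_r(M')=RT_r(M)\circ RT_r(C_{p,q})$ up to a scalar of modulus one. Applying \eqref{HS} to $M'$ with
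the basis $(v_j)$, and to $M$ with the basis $(w_j)$, gives
\begin{equation}\label{average}
TV_r(M')=\sum_{j=1}^m s_j^2\,\|RT_r(M)\,w_j\|^2,\qquad
TV_r(M)=\sum_{j=1}^m\|RT_r(M)\,w_j\|^2 .
\end{equation}
It therefore suffices to show that
\begin{equation}\label{bounds}
\max\{1/q,\,2/r\}\leq s_j\leq r/2 .
\end{equation}
The bound $s_j\geq 1/q$ is the inequality $|\sin qt|\leq q|\sin t|$. For the other two, note that
$r$ divides neither $2j$ nor $2qj$. Hence both sines in Theorem \ref{sing} have absolute value at
most $1$ and at least $\sin(\pi/r)\geq 2/r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every odd $r$, coprime to $q$ or not, Theorem \ref{morton} gives $\|RT_r(C_{p,q})e_i\|\leq m$.
The squared singular values of the operator thus sum to at most $m^3$. Equation \eqref{average} holds
with these singular values, so $TV_r(M')\leq m^3\,TV_r(M)$. Together with the lower bound of Theorem
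\ref{main} at the infinitely many odd $r$ coprime to $q$, this yields
\[
lTV(M)\leq LTV(M')\leq LTV(M).
\]
In the first case of the corollary, it follows that $LTV(M')=LTV(M)$. In the second, Theorem
\ref{main} applies at every odd level, so both $LTV$ and $lTV$ are preserved. Finally, cabling does
not change the simplicial volume; see \cite[proof of Theorem 5.1]{DKM}.
\end{proof}

\section{Proof of the Supporting Theorem}\label{supporting}

\begin{proof}[Proof of Theorem \ref{sing}]
Composing an operator with unitary maps on either side does not change its singular values. We use
this in each of three steps.

\medskip
\noindent\textbf{Step 1: We may assume that $r$ divides $p$.}
The twist $(z,w)\mapsto(zw^n,w)$ of $D^2\times S^1$ preserves orientation and carries $T_{p,q}$ to
$T_{p+nq,q}$. So the cobordisms $C_{p,q}$ and $C_{p+nq,q}$ differ only in the parametrizations of
their boundary tori, and their operators differ by unitary factors. Since $q$ is coprime to $r$, we
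can choose $n$ such that $r$ divides $p+nq$. Replace $p$ by $p+nq$. Now $A^{2p}=1$.

\medskip
\noindent\textbf{Step 2: The coefficients drop out.}
When $k$ increases by $1$, the exponent in Theorem \ref{morton} changes by $4p(2qk+q+1)$. This is a
multiple of $2p$ because $2k$ is an integer. For fixed $i$, all coefficients in the sum are therefore
equal.

Put $u_j=(-1)^je_j$. Then $u_1,\dots,u_m$ is an orthonormal basis and, as $r$ is odd, the rules
\eqref{sym} become
\begin{equation}\label{usym}
u_{-j}=-u_j,\qquad u_{j+r}=u_j .
\end{equation}
The indices $2qk+1$ with $k\in S_i$ all have the same parity, so the coefficients remain equal when
the sum is written in terms of the $u_j$. Hence $RT_r(C_{p,q})=\Psi D$, where $D$ is a diagonal
unitary map and
\[
\Psi u_i=\sum_{k\in S_i}u_{2qk+1},\qquad 1\leq i\leq m .
\]

\medskip
\noindent\textbf{Step 3: Summing the series.}
Let $X$ be the set of $r$-th roots of unity other than $1$. Consider the $m$-dimensional space of
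functions $f\colon X\to\mathbb{C}$ with $f(x^{-1})=-f(x)$, normed by
$\|f\|^2=\frac{1}{2r}\sum_{x\in X}|f(x)|^2$. The functions $x^j-x^{-j}$ obey the rules \eqref{usym}.
For $1\leq j\leq m$ they are orthonormal, by orthogonality of the characters of $\mathbb{Z}/r$ (they
vanish at the omitted point $x=1$). We may thus identify $RT_r(T^2)$ isometrically with this space in
such a way that
\[
u_j(x)=x^j-x^{-j}\qquad\text{for all } j\in\mathbb{Z}.
\]
Since $2q$ is coprime to $r$, we have $x^q\neq x^{-q}$ for $x\in X$. Using $S_i=-S_i$ and summing a
geometric series, we get
\[
(\Psi u_i)(x)=\sum_{k\in S_i}\left(x^{2qk+1}-x^{-2qk-1}\right)
=(x-x^{-1})\sum_{k\in S_i}x^{2qk}
=(x-x^{-1})\,\frac{x^{qi}-x^{-qi}}{x^q-x^{-q}} .
\]
By linearity, for every $f$,
\[
(\Psi f)(x)=\frac{x-x^{-1}}{x^q-x^{-q}}\;f(x^q).
\]
The substitution $f(x)\mapsto f(x^q)$ is unitary, because $x\mapsto x^q$ permutes $X$ and commutes
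with inversion. Multiplication by $(x-x^{-1})/(x^q-x^{-q})$ is diagonal in an orthonormal basis of
functions each supported on one pair $\{x,x^{-1}\}$. The singular values are the absolute values of
its diagonal entries. At $x=e^{2\pi\sqrt{-1}\,j/r}$, for $j=1,\dots,m$, these are the numbers $s_j$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}\label{kernel}
The invertibility criterion of \cite[Theorem 1.7]{KM} also follows. If $r$ and $q$ are coprime, then
by \eqref{bounds} the operator $RT_r(C_{p,q})$ has an inverse of norm at most $q$. For the converse
we argue as in \cite{KM}. If $d=\gcd(r,q)>1$, then Theorem \ref{morton} and \eqref{sym} place the
image in the span of those $e_j$, $1\leq j\leq m$, with $j\equiv\pm1\pmod d$. This span misses $e_d$
when $d<r$, and it misses $e_2$ when $d=r\geq5$. The level $r=3$ is a trivial exception to the
criterion: there $m=1$, and the operator is unitary for every $q$.
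\end{remark}

\section{Further Directions}\label{further}

As estimates for the operator, the bounds \eqref{bounds} are close to optimal. Fix $q\geq2$ and let
$r\to\infty$ through odd integers coprime to $q$. Then $s_1\to1/q$, so the norm of
$RT_r(C_{p,q})^{-1}$ tends to $q$. If $j$ is an integer nearest to $r/(2q)$, then
$|\sin(2\pi qj/r)|\leq\pi q/r$ while $\sin(2\pi j/r)\to\sin(\pi/q)>0$. So the norm of $RT_r(C_{p,q})$
grows linearly in $r$.

At levels $r\geq5$ sharing a factor with $q$, the operator is singular by Remark \ref{kernel}. A
lower bound for $TV_r(M')$ at those levels must therefore use information about $RT_r(M)$ beyond its
norm. Such a bound is what one would need to extend the last assertion of Corollary \ref{cor} to all
$q$.

\begin{ques}
If $M$ is a cusped hyperbolic manifold, does $lTV(M')=lTV(M)$ hold for every $(p,q)$-cable $M'$ of
$M$?
\end{ques}

\end{document}
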